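# All limit laws for minima of elliptical triangular arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We give necessary and sufficient conditions for the componentwise minima of the absolute values of an elliptical triangular array to converge, and we determine all possible limits. Both the radial law and the correlation matrix may depend arbitrarily on the row. For a fixed radial law there are exactly three regimes. The first contains the theorems of Kabluchko and Hashorva. In the second, the limits are exactly the Marshall–Olkin laws generated by ultrametrics. In the third, the minima are never asymptotically independent. The results also give the finite-dimensional limits for Gaussian scale mixture processes on any index set.

## 1. Introduction

Fix $k\ge2$. Let $\xi$ be either uniform on the unit sphere of $\mathbb R^d$ or standard normal in $\mathbb R^d$, where $d\ge k$. For a $k\times k$ correlation matrix $\Sigma=(\rho_{ij})$, possibly singular, choose unit vectors $v_j\in\mathbb R^d$ with Gram matrix $\Sigma$ and put $Y^\Sigma=(\langle v_j,\xi\rangle)_{j\le k}$. Let
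$$X_n=R_nY^{\Sigma_n},\qquad L_{nj}=\min_{p\le n}|X^{(p)}_{nj}|,\qquad L_n=(L_{n1},\dots,L_{nk}),$$
where $R_n\ge0$ is independent of $\xi$ and the $X_n^{(p)}$ are independent copies of $X_n$. The spherical case with $d=k$ is the general elliptical array. The Gaussian case is convenient for processes.

### Previous results

Extending work of Penrose [10], Kabluchko [8] gave necessary and sufficient conditions, and all limits, for Gaussian arrays.

For elliptical arrays, the strongest result known to us is that of Hashorva [5, Theorems 3.1 and 3.2]. Let $R_n=R>0$ be fixed, and define $a_n$, $n\ge3$, by
$$n\,\mathbb P(0<R\xi_1\le 1/a_n)=1. \tag{1}$$
Hashorva proves that $a_nL_n$ converges, and computes the limit, under the following assumptions:

- the distribution function of $|R\xi_1|$ is regularly varying at $0$ with index $\gamma\in(0,1]$;
- $\mathbb E R^{-1}<\infty$;
- $\Sigma_n$ is positive definite, and $2a_n^2(1-\rho_{n,ij})$ has a limit in $(0,\infty)$ for $i\ne j$.

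The moment assumption forces $\gamma=1$, because dominated convergence then gives $\mathbb P(|R\xi_1|\le x)\sim cx$.

For a fixed correlation matrix, the tail dependence of randomly scaled vectors is studied through Breiman's lemma [1] and its refinements; see Engelke, Opitz and Wadsworth [3]. For maxima of non-identically distributed Gaussian vectors, Engelke, Kabluchko and Schlather [2] obtain mixtures of Hüsler–Reiss laws, with necessary and sufficient conditions in dimension two.

### What is new

Theorem 1 removes all three assumptions above and allows the radial law to vary with $n$. It gives a necessary and sufficient criterion in every dimension, and the exact class of limits. Theorem 2 makes this explicit for a fixed radial law. Hashorva's limit theorem is the sufficiency part of its case (A), with all limiting distances finite and positive. For constant $\Sigma_n$, the formula in case (C) is a standard consequence of Breiman's lemma.

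The conditioning argument in Lemma 3 follows [7, 8, 5]. Compactifying a parameter space and then identifying a mixing measure is also the strategy of [2]. Here identification is possible in every dimension for two reasons: a determinantal identity, and the fact that the mixing measure has totally ordered support.

## 2. Results

### Notation

Let $\kappa$ be the density of $\xi_1$ at $0$. Let $\eta$ be uniform on the unit sphere of $\mathbb R^{d-1}$ in the spherical case, and standard normal in $\mathbb R^{d-1}$ in the Gaussian case. Absolute values of vectors, and inequalities between vectors or matrices, are entrywise. Put
$$D_{ij}(\Sigma)=\sqrt{2(1-|\rho_{ij}|)}=\min_\pm\|v_i\pm v_j\|,\qquad D_n=D(\Sigma_n).$$
This is a pseudometric on $\{1,\dots,k\}$. Define finite measures on the compact space $[0,\infty]$ by
$$\theta_n(dr)=\frac{n\,\mathbb P(R_n\in dr)}{1+r},\qquad \theta_n^{ij}=\text{the image of $\theta_n$ under }r\mapsto rD_{n,ij}.$$

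Let $\mathcal D$ be the set of matrices $\Delta\in[0,\infty]^{k\times k}$ with the following properties. The relation $\Delta_{ij}<\infty$ is an equivalence relation, whose classes we call *blocks*. On each block, $\Delta_{ij}=\|w_i-w_j\|$ for some points $w_j\in\mathbb R^{d-1}$.

For $\Delta\in\mathcal D$, define a Radon measure on $E=[0,\infty]^k\setminus\{(\infty,\dots,\infty)\}$ by
$$\nu_\Delta=\sum_{\text{blocks }B}\int_{\mathbb R}\operatorname{Law}(z^B(y))\,dy,\qquad
z^B_j(y)=\begin{cases}|y+\langle w_j,\eta\rangle|,&j\in B,\\ \infty,&j\notin B.\end{cases}$$
By translation and rotation invariance, $\nu_\Delta$ does not depend on the choice of the $w_j$. Each of its marginals equals twice Lebesgue measure on $[0,\infty)$.

For a partition $P$ of $\{1,\dots,k\}$, let $\Delta^P\in\mathcal D$ equal $0$ within classes and $\infty$ between classes. A *ladder over $\Sigma$* is a set
$$\{\Delta^{P_l}:0\le l\le q\}\ \cup\ \{s\Delta^l:0<s<\infty,\ 1\le l\le q\},$$
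where $0\le q\le k-1$ and:

- $P_0$ consists of the classes of the relation $|\rho_{ij}|=1$, and $P_l$ strictly refines $P_{l-1}$;
- $\Delta^l\in\mathcal D$ has blocks $P_{l-1}$, and $\Delta^l_{ij}=0$ exactly when $i,j$ lie in the same class of $P_l$.

### Arbitrary arrays

**Theorem 1.** The vectors $L_n$ converge in distribution in $[0,\infty]^k$ to some $L$ with $\mathbb P(L_1=0)<1$ if and only if:

1. $\theta_n$ converges weakly to a finite measure $\theta$;
2. $\theta_n^{ij}$ converges weakly, to $\theta^{ij}$ say, for all $i,j$;
3. either $\theta((0,\infty))=0$, or every principal minor of $\Sigma_n$ converges.

In that case, for nonempty $J\subset\{1,\dots,k\}$ and $x_j\in(0,\infty)$,
$$\mathbb P(L_j>x_j,\ j\in J)=\exp\bigl(-\nu\{z:z_j\le x_j\text{ for some }j\in J\}\bigr), \tag{2}$$
where
$$\nu=\int_{[0,\infty)}\operatorname{Law}(r|Y^\Sigma|)\,\lambda(dr)+\kappa\int_{\mathcal D}\nu_\Delta\,\mu(d\Delta). \tag{3}$$
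Here $\lambda(dr)=(1+r)\theta(dr)$ on $[0,\infty)$, and $\Sigma$ is any cluster point of $(\Sigma_n)$. The measure $\mu$ is the unique measure with totally ordered support whose marginals are
$$\mu_{ij}=\theta^{ij}-\bigl(\text{image of }\theta|_{[0,\infty)}\text{ under }r\mapsto rD_{ij}(\Sigma)\bigr). \tag{4}$$

The possible limits are exactly the laws (2)–(3) in which $\Sigma$ is any correlation matrix, $\lambda$ is any measure with $\int(1+r)^{-1}\lambda(dr)<\infty$, and $\mu$ is any finite measure carried by a ladder over $\Sigma$.

The total mass of $\mu$ is $\theta\{\infty\}$, so the marginals of $L$ are given by
$$\nu\{z_1\le x\}=\int\mathbb P(r|\xi_1|\le x)\,\lambda(dr)+2\kappa\,\theta\{\infty\}\,x. \tag{5}$$
Thus $L$ is finite almost surely exactly when $\lambda$ is infinite or $\theta\{\infty\}>0$. Scaling constants can be absorbed into $R_n$. Section 6 shows that centering and unequal scales give nothing new.

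### A fixed radial law

Let $R_n=R>0$ and put
$$m(x)=\mathbb E\frac1{x+R},\qquad m(\infty)=0.$$
A limit is called *nondegenerate* if its coordinates are finite and nonconstant. Ultrametrics are allowed to vanish off the diagonal.

**Theorem 2.** There are constants $\alpha_n>0$ such that $\alpha_nL_n$ has a nondegenerate limit if and only if one of the following mutually exclusive conditions holds. One can then take $\alpha_n=a_n$ from (1), and the limit satisfies $\mathbb P(L>x)=e^{-V(x)}$ for $x\in(0,\infty)^k$.

**(A)** $\mathbb ER^{-1}<\infty$, and $\Delta_{ij}=\lim a_nD_{n,ij}$ exists in $[0,\infty]$ for all $i,j$.

Then $a_n\sim\kappa n\,\mathbb ER^{-1}$, $\Delta\in\mathcal D$, and
$$V(x)=\sum_{\text{blocks }B}\int_{\mathbb R}\mathbb P\bigl(\exists j\in B:\ |y+\hat R\langle w_j,\eta\rangle|\le x_j\bigr)\,dy .$$
Here $\hat R$ is independent of $\eta$ and has law $r^{-1}\mathbb P(R\in dr)/\mathbb ER^{-1}$.

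**(B)** $\mathbb ER^{-1}=\infty$, $m$ is slowly varying at $0$, and
$$u_{ij}=\lim_{n\to\infty}\frac{m\bigl(1/(a_nD_{n,ij})\bigr)}{m(1/a_n)}$$
exists for all $i,j$.

Then $u$ is an ultrametric with values in $[0,1]$, and
$$V(x)=2\int_0^1\sum_{B\in Q_t}\max_{j\in B}x_j\,dt,$$
where $Q_t$ is the partition into classes of the relation $u_{ij}\le t$. This is a Marshall–Olkin law [9].

**(C)** $\mathbb P(R\le x)$ is regularly varying at $0$ with index $\gamma\in(0,1)$, and every principal minor of $\Sigma_n$ converges.

Then, for any cluster point $\Sigma$ of $(\Sigma_n)$,
$$V(x)=\frac{2}{\mathbb E|\xi_1|^{-\gamma}}\ \mathbb E\max_{j\le k}\Bigl(\frac{x_j}{|Y_j^\Sigma|}\Bigr)^{\gamma}.$$

For every $R$ of the respective type, every $\Delta\in\mathcal D$, every $[0,1]$-valued ultrametric $u$, and every correlation matrix $\Sigma$ occurs.

**Example.** Let $k=2$, and let $R$ have a density with limit $p_0\in(0,\infty)$ at $0$, such as an exponential density. Then $m(x)\sim p_0\log(1/x)$, and (12) below gives $a_n\sim\kappa p_0\,n\log n$. If $1-|\rho_n|=n^{-2\beta+o(1)}$ with $\beta\in[0,1]$, then $u_{12}=1-\beta$ and
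$$V(x_1,x_2)=2(1-\beta)(x_1+x_2)+2\beta\max(x_1,x_2).$$
So the limit depends only on the exponent at which $|\rho_n|$ approaches $1$.

## 3. Subsequential limits

We use two elementary facts about $\xi$.

First, the density $f$ of $\xi_1$ is continuous near $0$. Given $\xi_1=s$, the remaining coordinates have the law of $\varphi(s)\eta$, where $\varphi(s)=\sqrt{1-s^2}$ in the spherical case and $\varphi=1$ in the Gaussian case.

Second, let $h(s)=(1+s)^{-d/2}$ in the spherical case and $h(s)=e^{-s/2}$ in the Gaussian case, with $h(\infty)=0$. For positive semidefinite $A$,
$$\mathbb Eh(\xi^\top A\xi)=\det(I+A)^{-1/2}.$$
In the Gaussian case this is the Gaussian integral. In the spherical case it is the polar formula for the volume of the ellipsoid $\{x^\top(I+A)x\le1\}$, divided by the volume of the unit ball. Taking $A=\sum_jt_jv_jv_j^\top$ with $t_j\ge0$ gives
$$\mathbb Eh\Bigl(\sum_jt_j(Y_j^\Sigma)^2\Bigr)=\det\bigl(I+\operatorname{diag}(t)\Sigma\bigr)^{-1/2}=\Bigl(\sum_{J}\det\Sigma_J\prod_{j\in J}t_j\Bigr)^{-1/2}, \tag{6}$$
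where $\Sigma_J$ is a principal submatrix and the empty set contributes $1$.

Put $K(r,\Sigma)=(1+r)\operatorname{Law}(r|Y^\Sigma|)$ for $0\le r<\infty$.

**Lemma 3.** If $r_n\to\infty$ and $r_nD(\Sigma_n)\to\Delta$ in $[0,\infty]^{k\times k}$, then $\Delta\in\mathcal D$ and $K(r_n,\Sigma_n)\to\kappa\nu_\Delta$ vaguely on $E$.

*Proof.* By the triangle inequality, $\Delta_{ij}<\infty$ is an equivalence relation. Fix $j$ and let $B$ be its class. Changing the signs of the vectors $v_{n,i}$ affects neither $|Y^{\Sigma_n}|$ nor $D_n$. After sign changes and a rotation, we may therefore assume
$$v_{n,j}=e_1,\qquad v_{n,i}=(\rho_{n,ij},b_{n,i}),\qquad \rho_{n,ij}\ge0.$$
Then $D_{n,ij}/\sqrt2\le\|b_{n,i}\|\le D_{n,ij}$.

For $i\notin B$ we have $r_n\|b_{n,i}\|\to\infty$. Since $\eta_1\ne0$ almost surely, $r_n|\langle b_{n,i},\eta\rangle|\to\infty$ in probability.

For $i\in B$, pass to a subsequence along which $r_nb_{n,i}\to w_i$. Note that $w_j=0$ and $r_n(1-\rho_{n,ij})=r_nD_{n,ij}^2/2\to0$. For $i,i'\in B$, eventually $D_{n,ii'}=\|v_{n,i}-v_{n,i'}\|$. Hence $\Delta_{ii'}=\|w_i-w_{i'}\|$. As $j$ was arbitrary, $\Delta\in\mathcal D$.

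Let $F\in C_c(E)$ be supported in $\{z_j\le M\}$. Conditioning on $r_n\xi_1=y$ gives
$$\int F\,dK(r_n,\Sigma_n)=\frac{1+r_n}{r_n}\int_{-M}^M\mathbb EF\Bigl(\bigl(|\rho_{n,ij}\,y+\varphi(y/r_n)\,r_n\langle b_{n,i},\eta\rangle|\bigr)_{i\le k}\Bigr)f(y/r_n)\,dy .$$
By bounded convergence, this tends to $\kappa\int\mathbb EF(z^B(y))\,dy$. That equals $\kappa\int F\,d\nu_\Delta$, because $z_j=\infty$ in the terms of the other blocks. The limit does not depend on the subsequence. By a partition of unity, every function in $C_c(E)$ is a finite sum of such functions $F$, for various $j$. ∎

Let $\mathcal K$ be the closure of the set of all triples $(r,\Sigma,rD(\Sigma))$, $r<\infty$, in the compact space
$$[0,\infty]\times\{\text{correlation matrices}\}\times[0,\infty]^{k\times k}.$$
The added points have the form $(\infty,\Sigma,\Delta)$, where $\Delta\in\mathcal D$ and
$$|\rho_{ij}|<1\ \Longrightarrow\ \Delta_{ij}=\infty. \tag{7}$$
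At these points set $K=\kappa\nu_\Delta$.

The kernel $K$ is vaguely continuous at points with $r<\infty$, because $Y^\Sigma$ has the law of $\Sigma^{1/2}(\xi_1,\dots,\xi_k)^\top$. By Lemma 3, it also has the correct limit along every sequence of such points that converges to an added point. These points are dense, so $K$ is vaguely continuous on $\mathcal K$.

Let $\Theta_n$ be the image of $\theta_n$ under $r\mapsto(r,\Sigma_n,rD_n)$. Then
$$\nu_n:=n\operatorname{Law}(|X_n|)=\int_{\mathcal K}K\,d\Theta_n .$$

**Lemma 4.** Suppose that $\Sigma_n\to\Sigma$ and $\Theta_n\to\Theta$ weakly along a subsequence. Let $\theta$ be the $r$-marginal of $\Theta$, let $\lambda=(1+r)\theta$ on $[0,\infty)$, and let $\mu$ be the $\Delta$-marginal of $\Theta|_{\{r=\infty\}}$. Then $L_n$ converges along the subsequence to the law (2)–(3). Moreover, $\mu$ has totally ordered support and is carried by a ladder over $\Sigma$.

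*Proof.* By continuity of $K$, $\nu_n$ converges vaguely to the measure $\nu$ in (3). The set $A=\bigcup_{j\in J}\{z_j\le x_j\}$ is compact in $E$, and its boundary is $\nu$-null by (5). Therefore
$$\mathbb P(L_{nj}>x_j,\ j\in J)=(1-\nu_n(A)/n)^n\to e^{-\nu(A)}.$$

Every $\Delta\in\operatorname{supp}\mu$ is a limit of $r_nD_n$ for some $r_n\to\infty$. Given two such sequences, either $r_n\le r_n'$ infinitely often or $r'_n\le r_n$ infinitely often. So the support is totally ordered.

Pass to a further subsequence along which each $D_{n,ij}$ is always zero or always positive, and all ratios of positive entries converge in $[0,\infty]$. Among the positive entries that tend to $0$, choose one from each order of magnitude:
$$1=\varepsilon_{n,0}\gg\varepsilon_{n,1}\gg\dots\gg\varepsilon_{n,q}.$$
Let $P_l$ be the partition defined by $D_{n,ij}=o(\varepsilon_{n,l})$, and let $\Delta^l=\lim D_n/\varepsilon_{n,l}$ for $l\ge1$. By Lemma 3, $\Delta^l\in\mathcal D$, and these data define a ladder over $\Sigma$.

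Suppose $r_n\to\infty$ and $r_nD_n\to\Delta$. We may assume $r_n\varepsilon_{n,l}\to s_l\in[0,\infty]$ for each $l$. If some $s_l$ is finite and positive, then $\Delta=s_l\Delta^l$. Otherwise $\Delta=\Delta^{P_l}$, where $l$ is the last index with $s_l=\infty$. ∎

A finite measure $\mu$ with totally ordered support is determined by its one-dimensional marginals. Indeed, the sets $\{\Delta_{ij}\le s_{ij}\}\cap\operatorname{supp}\mu$ are nested, so
$$\mu\{\Delta\le s\}=\min_{i,j}\mu_{ij}([0,s_{ij}]). \tag{8}$$

## 4. Proof of Theorem 1

**Lemma 5.** The principal minors of $\Sigma$ determine the law of $|Y^\Sigma|$.

*Proof.* In the Gaussian case, (6) gives the Laplace transform of $((Y^\Sigma_j)^2)_j$. In the spherical case this vector is bounded, and no derivative of $h$ vanishes at $0$. The Taylor coefficients of (6) at $t=0$ therefore give all its moments. ∎

**Lemma 6 (identification).** Let $(\theta,\Sigma,\mu)$ and $(\theta',\Sigma',\mu')$ arise as in Lemma 4 and give the same law of $L$. Then $\theta=\theta'$ and $\mu=\mu'$. If $\theta((0,\infty))>0$, then $\Sigma$ and $\Sigma'$ have the same principal minors.

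*Proof.* By (2) and inclusion–exclusion, the law of $L$ determines the finite numbers $\nu\bigl(\bigcap_{j\in J}\{z_j\le x_j\}\bigr)$. Hence it determines $\nu$.

*Step 1: the radial measure.* Put $c=\kappa\int_{\mathbb R}h(y^2)\,dy\in(0,\infty)$. By (3) and (6), for $s>0$,
$$s^{-1/2}\int h(z_1^2/s)\,\nu(dz)=\int\frac{\lambda(dr)}{\sqrt{s+r^2}}+c\,\theta\{\infty\}<\infty .$$
Letting $s\to\infty$ identifies $\theta\{\infty\}$. The remaining term equals
$$\frac1{\sqrt\pi}\int_0^\infty e^{-st}\,t^{-1/2}\Bigl(\int e^{-tr^2}\lambda(dr)\Bigr)dt .$$
Two applications of the uniqueness theorem for Laplace transforms identify $\lambda$. Thus $\theta=\theta'$.

*Step 2: the minors.* Assume $\lambda((0,\infty))>0$. For $|J|\ge2$, (6) gives
$$\int h\Bigl(\sum_{j\in J}z_j^2\Bigr)\nu(dz)=\int\det(I+r^2\Sigma_J)^{-1/2}\lambda(dr)+b_J, \tag{9}$$
where $b_J\ge0$ is the contribution of the second term in (3). Both sides are finite by Step 1.

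If $\det\Sigma_J>0$, then $b_J=0$. To see this, take distinct $i,j\in J$. Then $|\rho_{ij}|<1$, so (7) gives $\Delta_{ij}=\infty$ for $\mu$-almost every $\Delta$. Under such a $\nu_\Delta$, one of $z_i,z_j$ is infinite almost everywhere, and the integrand vanishes.

Suppose now that the minors differ, and choose a minimal $J$ where they do. Then $|J|\ge2$, and we may assume $\det\Sigma_J>\det\Sigma'_J\ge0$. By minimality,
$$\det(I+r^2\Sigma_J)-\det(I+r^2\Sigma'_J)=r^{2|J|}(\det\Sigma_J-\det\Sigma'_J)>0\qquad(r>0).$$
Also $b_J=0\le b'_J$. So the right side of (9) is strictly smaller for the first triple than for the second, a contradiction.

*Step 3: the measure $\mu$.* The first term of (3) is the same for both triples. This follows from Step 2 and Lemma 5 if $\lambda((0,\infty))>0$, and otherwise that term is $\lambda\{0\}\delta_0$. Hence $\nu^*=\int\nu_\Delta\,\mu(d\Delta)$ is also the same for both.

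Fix $i\ne j$ and $\psi\in C_c(\mathbb R)$, and set $\psi(\infty)=0$. Choosing $w_i=0$ and using the symmetry of $\eta$, we get
$$\int_{\{M\le z_i\le M+1\}}\psi(z_j-z_i)\,\nu^*(dz)=2\int_{[0,\infty)}\int_M^{M+1}\mathbb E\psi(|y+s\eta_1|-y)\,dy\,\mu_{ij}(ds).$$
As $M\to\infty$, this tends to $2\int_{[0,\infty)}\mathbb E\psi(s\eta_1)\,\mu_{ij}(ds)$. Thus $\nu^*$ determines the finite measure $\int_{[0,\infty)}\operatorname{Law}(s\eta_1)\,\mu_{ij}(ds)$. It therefore determines $\mu_{ij}\{0\}$ and the products
$$\mathbb E|\eta_1|^{\mathrm i\tau}\int_{(0,\infty)}s^{\mathrm i\tau}\mu_{ij}(ds),\qquad\tau\in\mathbb R .$$
Since $\mathbb E|\eta_1|^{\pm1/2}<\infty$, the first factor is analytic in a strip around the real axis. It equals $1$ at $\tau=0$, so its zeros are isolated. By continuity, the second factor is determined for all $\tau$. Fourier uniqueness in the variable $\log s$ identifies $\mu_{ij}$ on $(0,\infty)$. The total mass $\theta\{\infty\}$ then gives $\mu_{ij}\{\infty\}$. By (8), $\mu=\mu'$. ∎

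### Sufficiency

Assume conditions 1–3. The masses of $\Theta_n$ are bounded, so every subsequence has a further subsequence to which Lemma 4 applies.

The first term of (3) does not depend on this choice, by conditions 1 and 3 and Lemma 5. The $\Delta_{ij}$-marginal of $\Theta$ is $\theta^{ij}$, which gives (4). The right side of (4) does not depend on the choice either: $D_{ij}(\Sigma)$ is determined by a $2\times2$ minor, and it is irrelevant if $\theta((0,\infty))=0$. By (8), $\mu$ is determined. Hence $L_n$ converges to the stated law, and $\mathbb P(L_1=0)<1$ because (5) is finite.

### Necessity

Suppose $L_n$ converges to $L$ with $\mathbb P(L_1=0)<1$. Choose a continuity point $x\in(0,\infty)$ with $\mathbb P(L_1>x)>0$. Then $\nu_n\{z_1\le x\}$ is bounded. Since $\mathbb P(|\xi_1|\le y)\ge c_0\min(y,1)$ for some $c_0>0$,
$$\nu_n\{z_1\le x\}=\int(1+r)\,\mathbb P(r|\xi_1|\le x)\,\theta_n(dr)\ge c_0\min(x,1)\,\theta_n([0,\infty]).$$
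So the masses of $\Theta_n$ are bounded, and Lemma 4 again applies along a further subsequence of every subsequence.

By Lemma 6, all these subsequential limits have the same $\theta$ and $\mu$. They also have the same minors if $\theta((0,\infty))>0$. By (4), they have the same $\theta^{ij}$. Conditions 1–3 follow by compactness.

### The class of limits

Lemma 4 shows that every limit has the stated form. Conversely, let $\lambda$, $\Sigma$, a ladder over $\Sigma$, and $\mu$ be given. Choose points $w^l_j$ that realise $\Delta^l$ on each of its blocks. Put $\varepsilon=1/\log n$ and
$$\rho_{n,ij}=\rho_{ij}\exp\Bigl(-\frac12\sum_{l=1}^q\varepsilon^{2l}\|w_i^l-w_j^l\|^2\Bigr).$$
The Gaussian kernel is positive semidefinite, so $\Sigma_n$ is a correlation matrix by Schur's product theorem. Clearly $\Sigma_n\to\Sigma$. For a pair $i,j$ there are three cases:

- If $P_0$ separates $i$ and $j$, then $D_{n,ij}$ has a positive limit.
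- If they are first separated by $P_l$ with $l\ge1$, then $D_{n,ij}\sim\varepsilon^l\Delta^l_{ij}$.
- If they are never separated, then $D_{n,ij}=0$.

Define $r_n$ on the ladder by $r_n(s\Delta^l)=s\varepsilon^{-l}$ and $r_n(\Delta^{P_l})=\varepsilon^{-l-1/2}$. For each $\Delta$ in the ladder,
$$r_n(\Delta)\to\infty,\qquad r_n(\Delta)=o(\sqrt n),\qquad r_n(\Delta)D_n\to\Delta.$$

Let $\tilde\theta_n$ be the restriction of $(1+r)^{-1}\lambda+\mu\circ r_n^{-1}$ to $[0,\sqrt n]$. The measure $(1+r)\tilde\theta_n$ has mass $O(\sqrt n)$. For large $n$, add an atom at $n^2$ to make its mass $n$, and take the result as $n\operatorname{Law}(R_n)$. This atom contributes at most $1/n$ to $\theta_n$. By dominated convergence, $\Theta_n$ converges to a measure with the prescribed $\lambda$, $\Sigma$ and $\mu$. Lemma 4 completes the proof. ∎

## 5. Proof of Theorem 2

We use two classical results, stated at the origin.

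- **The sequential criterion** [4, VIII.8, Lemma 3]. Let $U$ be monotone and $\alpha_n\to\infty$. If $nU(x/\alpha_n)$ has a limit in $(0,\infty)$ for every $x>0$, then the limit is $Cx^\gamma$ for some $C,\gamma$, and $U$ is regularly varying at $0$ with index $\gamma$.
- **Breiman's lemma** [1]. Let $\mathbb P(R\le x)$ be regularly varying at $0$ with index $\gamma>0$. If $S>0$ is independent of $R$ and $\mathbb ES^{-p}<\infty$ for some $p>\gamma$, then $\mathbb P(RS\le x)\sim\mathbb E[S^{-\gamma}]\,\mathbb P(R\le x)$.

### Step 1: the radial condition

We apply Theorem 1 with $R_n=\alpha_nR$. The function $G(x)=xm(x)$ increases continuously from $0$ to $1$, and
$$nG(x/\alpha_n)=\int\frac{x(1+r)}{x+r}\,\theta_n(dr). \tag{10}$$
If $\theta_n\to\theta$, the right side tends to
$$x\Bigl(\theta\{\infty\}+\int\frac{\lambda(dr)}{x+r}\Bigr). \tag{11}$$
By uniqueness of Stieltjes transforms, the function (11) determines $\theta$. If it equals $Cx^\gamma$ with $C>0$, then:

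- for $\gamma=0$, $\theta=C\delta_0$;
- for $0<\gamma<1$, $\theta\{\infty\}=0$ and $\lambda([0,r])=C'r^\gamma$ with $C'>0$;
- for $\gamma=1$, $\theta=C\delta_\infty$.

Suppose $\alpha_nL_n$ has a nondegenerate limit. Then $\theta_n\to\theta\ne0$, and (10) forces $\alpha_n\to\infty$. By the sequential criterion, (11) equals $Cx^\gamma$ and $G$ is regularly varying with index $\gamma$. Since $G$ increases and $m$ decreases, $\gamma\in[0,1]$.

The value $\gamma=0$ is excluded, because the limit would not be finite. If $\gamma=1$, then $m$ is slowly varying, so $R$ is of type (A) or (B). If $0<\gamma<1$, then $n\mathbb P(R\le r/\alpha_n)\to C'r^\gamma$, so $R$ is of type (C) by the sequential criterion.

Conversely, for types (A) and (B), $G$ is regularly varying with index $\gamma=1$. For type (C), write $G(x)=\mathbb P(RS\le x)$, where $S$ is independent of $R$ and $\mathbb P(S\le s)=s/(1+s)$. Breiman's lemma shows that $G$ is regularly varying with index $\gamma<1$. In particular, the three types are mutually exclusive.

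In each case, choose $\alpha_n$ with $nG(1/\alpha_n)=1$. Then (10) tends to $x^\gamma$. The measures $\theta_n$ have mass $1$, and (11) identifies their limit points, so they converge.

For any scaling such that (10) tends to $Cx^\gamma$ with $C,\gamma>0$, formula (5) gives $n\mathbb P(|R\xi_1|\le x/\alpha_n)\to c\,x^\gamma$ for some $c>0$. Comparison with (1) gives $\alpha_n/a_n\to(2/c)^{1/\gamma}$. We may therefore take $\alpha_n=a_n$ from now on. Condition 1 of Theorem 1 then holds, with $c=2$. Writing $\varepsilon_n=1/a_n$, we obtain
$$\theta=\kappa^{-1}\delta_\infty,\qquad n\varepsilon_nm(\varepsilon_n)\to\kappa^{-1}\qquad\text{for types (A) and (B)}, \tag{12}$$
$$\theta\{\infty\}=0,\qquad\lambda([0,r])=2r^\gamma/\mathbb E|\xi_1|^{-\gamma}\qquad\text{for type (C)}. \tag{13}$$
It remains to translate conditions 2 and 3. Condition 3 holds automatically for types (A) and (B).

### Step 2: type (A)

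By (12), $a_n\sim\kappa n\,\mathbb ER^{-1}$. Suppose $a_nD_n\to\Delta$ along a subsequence. Then $\Delta\in\mathcal D$ by Lemma 3. For continuous $\psi$ on $[0,\infty]^{k\times k}$, dominated convergence gives
$$\int\psi(rD_n)\,\theta_n(dr)=n\varepsilon_n\,\mathbb E\frac{\psi(Ra_nD_n)}{\varepsilon_n+R}\longrightarrow\kappa^{-1}\mathbb E\psi(\hat R\Delta).$$
Distinct values of $\Delta_{ij}\in[0,\infty]$ give distinct laws of $\hat R\Delta_{ij}$. So condition 2 is equivalent to the convergence of $a_nD_n$. In that case $\mu=\kappa^{-1}\operatorname{Law}(\hat R\Delta)$, which gives the formula for $V$.

Any $\Delta\in\mathcal D$ is obtained from the correlation matrices $\rho_{n,ij}=\exp(-\Delta_{ij}^2/(2a_n^2))$.

### Step 3: type (B)

Fix $i,j$, and put
$$y_n=\varepsilon_n/D_{n,ij}\in[\varepsilon_n/\sqrt2,\infty],\qquad u_n=m(y_n)/m(\varepsilon_n)\in[0,\sqrt2].$$
For each $x>0$,
$$m(xy_n)/m(\varepsilon_n)-u_n\to0. \tag{14}$$
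Along subsequences with $y_n\to0$, this follows from slow variation. Along subsequences with $y_n$ bounded away from $0$, both terms tend to $0$ because $m(\varepsilon_n)\to\infty$.

If $D_{n,ij}>0$, then
$$\int\frac{s}{x+s}\,\theta_n^{ij}(ds)=\int\frac{r\,\theta_n(dr)}{x/D_{n,ij}+r}=n\varepsilon_nm(xy_n)-\int\frac{\theta_n(dr)}{x/D_{n,ij}+r}.$$
The last integral is at most $\int(x/\sqrt2+r)^{-1}\theta_n(dr)$, which tends to $0$ by (12). Using (12) and (14), we get
$$\int\frac{s}{x+s}\,\theta_n^{ij}(ds)=\kappa^{-1}u_n+o(1).$$
This also holds when $D_{n,ij}=0$.

Let $(\sigma,u)$ be any limit point of $(\theta_n^{ij},u_n)$. Then $\sigma$ has mass $\kappa^{-1}$, and $\int s(x+s)^{-1}\sigma(ds)=u/\kappa$ for all $x>0$, where the integrand is $1$ at $s=\infty$. Letting $x\to0$ and $x\to\infty$ yields
$$\sigma=\kappa^{-1}\bigl((1-u)\delta_0+u\,\delta_\infty\bigr),\qquad u\in[0,1].$$
So condition 2 is equivalent to the existence of all the limits $u_{ij}$.

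Assume that they exist. For $t\in(0,1)$, let $\Delta_{ij}(t)=0$ if $u_{ij}\le t$, and $\Delta_{ij}(t)=\infty$ otherwise. The measure $\kappa^{-1}\int_0^1\delta_{\Delta(t)}\,dt$ has totally ordered support and marginals $\theta^{ij}$. By (4) and (8), it equals $\mu$.

Since $\mu$ is carried by $\mathcal D$, the relation $u_{ij}\le t$ is transitive for almost every $t\in(0,1)$. This implies $u_{il}\le\max(u_{ij},u_{jl})$, so $u$ is an ultrametric and $\Delta(t)=\Delta^{Q_t}$. The formula for $V$ follows from
$$\nu_{\Delta^P}\{z:\exists j,\ z_j\le x_j\}=2\sum_{B\in P}\max_{j\in B}x_j .$$

Now let $u$ be any $[0,1]$-valued ultrametric. The function $m$ is a decreasing bijection from $(0,\infty]$ onto $[0,\infty)$. Define
$$D_{n,ij}=\frac{\varepsilon_n}{m^{-1}(u_{ij}\,m(\varepsilon_n))}\in[0,1],\qquad \rho_{n,ij}=1-\tfrac12D_{n,ij}^2 .$$
The matrix $D_n^2/2$, with the square taken entrywise, is obtained from $u$ by an increasing function that vanishes at $0$. It is therefore an ultrametric. Hence
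$$\rho_{n,ij}=\int_0^1\mathbf 1\{D_{n,ij}^2/2\le t\}\,dt$$
is a mixture of indicator matrices of equivalence relations, and so is a correlation matrix. By construction, $m(\varepsilon_n/D_{n,ij})/m(\varepsilon_n)=u_{ij}$ for every $n$.

### Step 4: type (C)

By (13), condition 3 says that all principal minors converge. This implies that $D_n$ converges. Condition 2 then follows, because $\theta\{\infty\}=0$. We have $\mu=0$, and
$$V(x)=\mathbb E\,\lambda\bigl([0,\max_jx_j/|Y_j^\Sigma|]\bigr),$$
which is the stated formula by (13). Every $\Sigma$ is obtained from $\Sigma_n=\Sigma$. ∎

## 6. Consequences

### Asymptotic independence

**Corollary 7.** If $R$ is of type (A) or (B) and $\sup_n\max_{i\ne j}|\rho_{n,ij}|<1$, then $a_nL_n$ converges to a vector of independent exponential variables with rate $2$. If $R$ is of type (C), then no two coordinates of a limit of $a_nL_n$ are independent, whatever the correlation matrices.

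*Proof.* For $i\ne j$, type (A) gives $\Delta_{ij}=\infty$, and type (B) gives $u_{ij}=1$ by slow variation. For type (C), apply the formula for $V$ to the pair. Independence would require $\mathbb E\max(Z,Z')=\mathbb EZ+\mathbb EZ'$ for two strictly positive integrable variables, which is impossible. ∎

Asymptotic independence is asserted for all $\gamma\in(0,1]$ in [6, Section 5.1 of the arXiv version], and this is quoted in [5, (3.3)]. Corollary 7 shows that it holds exactly when $\gamma=1$.

### Spherical processes

Let $T$ be any set, and let $X_n(t)=R_nY_n(t)$. Here $Y_n$ is a centered Gaussian process with unit variance and correlation kernel $\rho_n$, independent of $R_n$.

**Corollary 8.** Theorems 1 and 2 give necessary and sufficient conditions for the finite-dimensional convergence of $\min_{p\le n}|X_n^{(p)}(t)|$ and, for fixed $R$, of its rescalings. The conditions are to be imposed on every finite subset of $T$. For fixed $R$, the nondegenerate limits under the scaling $a_n$ are exactly the processes given by the formulas of Theorem 2, where:

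- in case (A), $\Delta$ is any kernel that is Hilbertian on the classes of some partition of $T$ and infinite between classes;
- in case (B), $u$ is any $[0,1]$-valued ultrametric on $T$;
- in case (C), $Y$ is any centered unit-variance Gaussian process on $T$.

*Proof.* Apply the Gaussian case of the theorems to each finite subset. The quantities $\kappa$, $\theta_n$, $m$ and $a_n$ do not depend on the subset. In case (C), take a cluster point of $(\rho_n)$ in the compact space $[-1,1]^{T\times T}$ as the correlation kernel of $Y$. The constructions in Steps 2–4 of Section 5 are entrywise, so they work on any $T$. ∎

### Affine normalisations and unequal scales

Suppose that $((L_{nj}-b_{nj})/\sigma_{nj})_j$ has a nondegenerate limit, where $\sigma_{nj}>0$. This also covers elliptical vectors whose coordinates have unequal scales. We show that the situation reduces to Theorem 1.

The $L_{nj}$ are identically distributed. By convergence of types, we may take $b_{nj}=b_n$ and $\sigma_{nj}=\sigma_n$, at the cost of a coordinatewise affine change of the limit. Absorbing $\sigma_n$ into $R_n$, we may take $\sigma_n=1$. Since $L_n\ge0$, the sequence $b_n$ is bounded below.

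Let $g(y)=\mathbb P(|\xi_1|\le y)$. It is continuous, $g(y)\sim2\kappa y$ at $0$, and $g(\infty)=1$. So $t\mapsto\log g(e^t)$ is uniformly continuous, and
$$\omega(c):=\sup_{y>0}g(cy)/g(y)\to1\qquad\text{as }c\downarrow1.$$
The function $N_n(x)=n\mathbb P(|X_{n1}|\le x)$ satisfies $N_n(cx)\le\omega(c)N_n(x)$. If $b_n\to\infty$ along a subsequence, then $N_n(b_n+y)/N_n(b_n+y')\to1$ for all real $y,y'$. The limiting distribution function would then be constant, which is impossible. So $b_n$ is bounded.

The proof of Theorem 1 applies along subsequences. If $b_n\to b$ along a subsequence, then $L_{n1}$ converges along it, and by (5) its limit has lower endpoint $0$. Thus $-b$ is the lower endpoint of the limit of $L_{n1}-b_n$. It follows that $b_n$ converges, and the centering can be dropped.
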